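# Sharp Growth and Computational Hardness of the Generalized Persistence Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized persistence diagram (GPD) of a multi-parameter filtration is the Möbius inversion of its generalized rank invariant. Kim, Kim and Lee proved that its support is not polynomially bounded. Their examples have size $2^{\Omega(\sqrt N)}$, where $N$ counts the birth indices of the simplices.

We determine the true order of growth. For every $d\ge2$, every homology degree and every field, the largest GPD of a $d$-parameter filtration with $N$ birth indices, taken on the grid they span, has size $2^{\Theta(N^{d-1})}$. For $d=2$ this is also the size of the GPD over $\mathbb R^2$, and we prove an exponential-size conjecture of Bauer, Brüstle and Scoccola. For sublevel-Rips bifiltrations on $n$ points, in any positive degree, the maximum is $2^{\Theta(n\log n)}$. Finally, computing one value of the GPD of a bifiltered graph is #P-hard, and the GPD has no output-polynomial algorithm unless P = NP.

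## 1 Introduction

**Persistence diagrams in several parameters.** The persistence diagram of a one-parameter filtration is the Möbius inversion of a rank function [13]. Kim and Mémoli [10] carried this description to arbitrary posets. Their generalized rank invariant assigns a number to each convex connected set of parameters, and its Möbius inversion is the *generalized persistence diagram* (GPD). With two parameters, each generalized rank can be computed in polynomial time [7]. We study the size of the GPD and the cost of computing it.

**Size of the GPD.** In a *finite $d$-parameter filtration* $\mathcal F$ of a finite simplicial complex, each simplex is present on an upset of $\mathbb R^d$ generated by finitely many minimal points, its *birth indices*. We write $N$ for the total number of birth indices. The filtration is *1-critical* if each simplex has exactly one, and then $N$ is the number of simplices. The *grid* $G(\mathcal F)$ is the smallest product of subsets of $\mathbb R$ containing all birth indices. The *size* of a GPD is the cardinality of its support.

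Kim, Kim and Lee [9] constructed bifiltrations with $N=\Theta(n^2)$ whose GPDs have size at least $2^{n+1}-1$. They obtained sublevel-Rips examples of the same size on $\Theta(n^2)$ points. Bauer, Brüstle and Scoccola [2] then conjectured that the GPD and the related spread-Euler characteristic have exponential size. They also asked whether one value of either invariant can be computed in polynomial time.

For $d\ge3$, the definition needs care. Clause, Kim and Mémoli [5] recently showed that a finitely presentable module may have no GPD over $\mathbb R^d$. They also showed that when this GPD exists, it can be read off from a finite grid. We therefore measure the GPD on $G(\mathcal F)$, which always exists.

> **Question.** How large can the GPD of a $d$-parameter filtration with $N$ birth indices be? Can one compute a single value efficiently, or the whole diagram when it is small?

**Our contributions.**

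1. The maximum size is $2^{\Theta(N^{d-1})}$ for every $d\ge2$, and 1-critical filtrations attain this order (Theorem 3.1).
2. For every $d\geq 2$, a 1-critical filtration of a cycle with $N$ simplices has a GPD over $\mathbb R^d$ of size exactly $2^{N/2}-N/2$ (Corollary 3.4). Together with Proposition 3.8, this proves the conjecture of [2].
3. The number of simplices alone gives no bound in general: filtrations of a single edge have arbitrarily large GPDs (Proposition 3.6).
4. For sublevel-Rips bifiltrations on $n$ points, the maximum size in each positive degree is $2^{\Theta(n\log n)}$ (Theorem 4.1).
5. With two parameters, computing one value of either invariant is #P-hard, which answers the question of [2] unless #P = FP. Output-sensitive computation, proposed in [9], cannot take polynomial time unless P = NP (Theorem 5.1).

**Other related works.** Forcing an alternating sum over all subsets of an antichain is the mechanism of [9]. Our graph construction obtains such a sum at constant cost per element of the antichain. Lemma 2.2 is a form of Rota's Galois connection theorem [14], which was brought into persistence in [8] and used in [9].

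The alternating sum in Lemma 3.3 generalizes Crapo's beta invariant [6], a Tutte coefficient that is #P-hard to compute [1]. Satisfying assignments were encoded by alternating sums in [15]. In contrast with our results, the inversions of coarser rank functions in [4, 12] have polynomial size.

**Organization.** Section 2 collects definitions and three lemmas. Section 3 proves the main theorem, Section 4 treats metric spaces, and Section 5 proves hardness. Section 6 lists what remains open.

## 2 Preliminaries

Fix a field $\mathbb F$. We write $[n]=\{0<\dots<n\}$, $\mathbf 1(\cdot)$ for an indicator, and $\|f\|$ for the cardinality of the support of $f$.

**Ranks and diagrams.** Let $P$ be a poset, and let $p^\uparrow=\{q:q\ge p\}$. A *$P$-module* is a functor from $P$ to finite-dimensional vector spaces. An *interval* is a nonempty, convex, connected subset $I\subseteq P$, and $\mathbb F_I$ is its indicator module.

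The *generalized rank* $\operatorname{rk}_M(I)$ is the rank of the canonical map $\varprojlim M|_I\to\varinjlim M|_I$. This map factors through $M(p)$ for each $p\in I$. Elements of the limit are called *sections*. A GPD of $M$ is an integer-valued function $\operatorname{dgm}_M$ on intervals such that, for every interval $I$,

$$\operatorname{rk}_M(I)=\sum_{J\supseteq I}\operatorname{dgm}_M(J),\tag{1}$$

with finitely many nonzero terms.

A GPD exists when $P$ is finite. It is unique whenever it exists: apply (1) at a maximal interval where two candidates differ. It is additive under direct sums, and the GPD of $\mathbb F_J$ is the indicator of $J$.

We write $\operatorname{dgm}_m(\mathcal F)$ for the GPD of $H_m(\mathcal F;\mathbb F)|_{G(\mathcal F)}$. The GPD of $H_m(\mathcal F;\mathbb F)$ over $\mathbb R^d$, if there is one, is called the *full* GPD.

**Theorem 2.1** (Clause, Kim, Mémoli [5]). *The GPD of a finitely presentable $\mathbb R^d$-module exists if $d\le2$, and may fail to exist if $d\ge3$. When it exists, it is supported on unions of half-open cells of the grid of a minimal presentation, and it agrees with the GPD on that grid.*

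The same agreement then holds on any finer grid, including $G(\mathcal F)$. Thus the full GPD, when it exists, has size $\|\operatorname{dgm}_m(\mathcal F)\|$. Our bounds on grids do not depend on Theorem 2.1.

**Möbius inversion on products of chains.** Let $\Lambda=[n_1]\times\dots\times[n_k]$ and $f:\Lambda\to\mathbb Z$. The unique function $\partial f$ with $f(x)=\sum_{y\ge x}\partial f(y)$ is

$$\partial f(x)=\sum_{\varepsilon\in\{0,1\}^k}(-1)^{|\varepsilon|}f(x+\varepsilon),$$

where $f$ is taken to be zero outside $\Lambda$. Two consequences will be used:

* **(M1)** If $f$ does not depend on the $i$-th coordinate, then $\partial f(x)=0$ whenever $x_i<n_i$.
* **(M2)** If $f$ is a product of functions of disjoint sets of coordinates, then $\partial f$ is the product of their inversions.

We identify the subsets of a finite set $E$ with the points of $[1]^E$.

**Lemma 2.2.** *Suppose that $M$ has a GPD. Let $(I_x)_{x\in\Lambda}$ be intervals with $I_{x\vee y}=I_x\cup I_y$, and put $f(x)=\operatorname{rk}_M(I_x)$. Then $\|\operatorname{dgm}_M\|\ge\|\partial f\|$.*

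*Proof.* For an interval $J\supseteq I_0$, the set $\{x:I_x\subseteq J\}$ is nonempty, downward closed, and closed under joins. Hence it equals $\{x:x\le\pi(J)\}$ for some $\pi(J)\in\Lambda$. Other intervals contain no $I_x$. By (1),

$$f(x)=\sum_{y\ge x}\ \sum_{\pi(J)=y}\operatorname{dgm}_M(J).$$

So the inner sum is $\partial f(y)$. Each point in the support of $\partial f$ therefore has a preimage in the support of $\operatorname{dgm}_M$. ∎

**Lemma 2.3.** *Suppose that $M(p)=V/W_p$ on an interval $I$, where $(W_p)$ is an increasing family of subspaces and the structure maps are the quotient maps. Then $\operatorname{rk}_M(I)=\dim V/\sum_{p\in I}W_p$.*

*Proof.* Since $I$ is connected, the colimit is $V/\sum_pW_p$. Each $v\in V$ defines a section that maps to the class of $v$, so the canonical map is onto. ∎

**Lemma 2.4.** *Let $\mathcal F$ be 1-critical with $N$ simplices, and let $m\ge1$. There is a 1-critical filtration $\mathcal F'$ with the same grid, with fewer than $2^{m+1}(N+2)$ simplices, and with $H_m(\mathcal F')\cong H_0(\mathcal F)$.*

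*Proof.* Let $o=\min G(\mathcal F)$. Take a new vertex $w$, and let $\Sigma$ be the boundary of an $m$-simplex on further new vertices. For $p\ge o$, let $\mathcal F'_p$ be the join $(\mathcal F_p\sqcup\{w\})*\Sigma$. Let $\mathcal F'_p$ be empty otherwise.

This filtration is 1-critical and has $(N+2)(2^{m+1}-1)-1$ simplices. Joining with $\Sigma$ is an $m$-fold suspension. Hence $H_m(\mathcal F'_p)\cong\widetilde H_0(\mathcal F_p\sqcup\{w\})\cong H_0(\mathcal F_p)$, naturally in $p$. ∎

## 3 Sharp Growth of the GPD

This section proves our main result.

**Theorem 3.1.** *Fix $d\ge2$ and $m\ge0$. There is a constant $\kappa=\kappa(d,m)>0$ such that, for every field and all sufficiently large $N$,*

$$2^{\kappa N^{d-1}}\le\max_{\mathcal F}\|\operatorname{dgm}_m(\mathcal F)\|\le16^{N^{d-1}}.$$

*Here $\mathcal F$ ranges over finite $d$-parameter filtrations with at most $N$ birth indices. The lower bound is attained by 1-critical filtrations.*

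The upper bound is a count of intervals.

**Lemma 3.2.** *A product of $d\ge2$ chains, each with at most $N$ elements, has at most $16^{N^{d-1}}$ intervals.*

*Proof.* Fixing the last $d-2$ coordinates cuts the product into at most $N^{d-2}$ planar slices. Within a slice, a downset is determined by a lattice path of length at most $2N$. So there are at most $4^{N^{d-1}}$ downsets, and equally many upsets. Every interval is the intersection of an upset and a downset. ∎

By Lemma 2.4, it suffices to prove the lower bound for $m=0$. We treat $d=2$ and $d\ge3$ separately.

### 3.1 Labelled graphs and the case $d=2$

Let $E=\{1,\dots,n\}$. Let $\Gamma$ be a finite multigraph, possibly with loops, whose edges are labelled by elements of $E$, with every label used. For $T\subseteq E$, let $\Gamma_T$ be the spanning subgraph formed by the edges with labels in $T$. Let $c_\Gamma(T)$ be its number of components.

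Fix $d\ge2$ and consider the antichain $b_e=(e,\,n+1-e,\,0,\dots,0)$, $e\in E$. We define a 1-critical filtration $\mathcal F_\Gamma$. If $\Gamma$ is simple, its vertices are born at $0$, and an edge labelled $e$ is born at $b_e$. Otherwise we first cut each edge into three. The middle third keeps the label, and the new vertices and outer thirds are born at $0$.

For $S\subseteq E$, put

$$D_S=0^\uparrow\setminus\bigcup_{e\notin S}b_e^\uparrow .$$

These are intervals. They are distinct, because $b_e\in D_S$ exactly when $e\in S$.

**Lemma 3.3.** *The full GPD of $H_0(\mathcal F_\Gamma)$ exists. Its value at $D_S$ is $\partial c_\Gamma(S)$, and it vanishes on all other intervals. The same holds on $G(\mathcal F_\Gamma)$, with $D_S$ intersected with the grid.*

*Proof.* An interval not contained in $0^\uparrow$ has rank zero and lies in no $D_S$. Let $I\subseteq0^\uparrow$, and put

$$T(I)=\{e:b_e\le p\text{ for some }p\in I\}.$$

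At $p\ge0$, the module is the span of the vertices of $\Gamma$ modulo the boundaries of the edges whose label $e$ satisfies $b_e\le p$. Lemma 2.3 gives $\operatorname{rk}(I)=c_\Gamma(T(I))$. Moreover, $I\subseteq D_S$ if and only if $T(I)\subseteq S$. Therefore

$$\operatorname{rk}(I)=\sum_{S\supseteq T(I)}\partial c_\Gamma(S)=\sum_{S:\,D_S\supseteq I}\partial c_\Gamma(S),$$

which is (1). The argument on the grid is identical. ∎

**Corollary 3.4.** *For all $d\ge2$ and $n\ge3$, there is a 1-critical $d$-parameter filtration with $2n$ simplices whose full GPD in degree $0$ exists and has size exactly $2^n-n$.*

*Proof.* Let $\Gamma$ be an $n$-cycle with distinct labels. Then

$$c_\Gamma(T)=\sum_{e\in E}\mathbf 1(T\subseteq E\setminus\{e\})+\mathbf 1(T=E).$$

The inversion of the sum is $\mathbf 1(|S|=n-1)$. The inversion of the last term is $(-1)^{n-|S|}$. Thus $\partial c_\Gamma(S)$ is zero when $|S|=n-1$, and is $\pm1$ otherwise. ∎

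This proves Theorem 3.1 for $d=2$.

### 3.2 A single edge and the case $d\ge3$

Let $\mathcal E$ be a filtration of the complex with vertices $u,v$ and one edge $uv$.

**Lemma 3.5.** *Let $I$ be an interval on which $\mathcal E$ is never empty, and suppose that the edge is present at some point of $I$. Let $I^\circ\subseteq I$ be the set where the edge is absent. If a component of $I^\circ$ contains both a point without $u$ and a point without $v$, then $\operatorname{rk}_{H_0(\mathcal E)}(I)=0$. Otherwise the rank is $1$.*

*Proof.* The rank is at most $1$, since $H_0$ is one-dimensional where the edge is present.

On a component of $I^\circ$, the coefficients of $u$ and $v$ in a section are constant. In the first case both coefficients vanish on some component. Every section is then zero there, so the rank is $0$.

In the second case, choose for each component a vertex that is present throughout it, and take its class. Where the edge is present, take $[u]=[v]$. This defines a section. The augmentation $H_0\to\mathbb F$ induces a functional on the colimit, and this functional equals $1$ on our section. ∎

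We will apply Lemma 2.2 to families $I_T=I_\emptyset\cup I'_T$, where $T$ is a subset of a union of $s$ disjoint pairs, and where

$$\operatorname{rk}(I_T)=\mathbf 1(T\text{ contains none of the pairs}).\tag{2}$$

For one pair, the inversion of this function has values $-1,1,1,0$. By (M2), a family satisfying (2) and $I_{T\cup T'}=I_T\cup I_{T'}$ forces a GPD of size at least $3^s$.

**Proposition 3.6.**

1. *For $n\ge2$, there is a 2-parameter filtration of a single edge with $3n-1$ birth indices and $\|\operatorname{dgm}_0\|\ge3^n$.*
2. *Let $d\ge3$, let $L\ge9$ with $L\equiv3\pmod6$, and let $n\ge(d-1)L+1$. Define a 1-critical filtration $\mathcal E$ by the births*
$$u:(1,0,0,\dots,0),\qquad v:(0,1,0,\dots,0),\qquad uv:(L,L,0,\dots,0).$$
*Then the GPD of $H_0(\mathcal E)|_{[n]^d}$ has size at least $3^s$, where $s=\frac L3(L-3)(L+1)^{d-3}$.*

*Proof of (1).* Put $p_e=(e,2n+1-e)$ for $1\le e\le2n$. Let $u$ be born at the $p_e$ with $e$ odd, and $v$ at those with $e$ even. Let the edge be born at $p_{2i}\vee p_{2i+1}$ for $1\le i<n$. The grid is $\{1,\dots,2n\}^2$.

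For $T\subseteq\{1,\dots,2n\}$, let $I_T$ consist of the $p_e$ with $e\in T$ and all grid points of coordinate sum at least $2n+2$. This is an upset, hence an interval. The set $I_T^\circ$ consists of the chosen $p_e$ and the points $p_{2i-1}\vee p_{2i}$. The latter point is comparable within $I_T^\circ$ only to whichever of $p_{2i-1},p_{2i}$ were chosen. Lemma 3.5 gives (2) for the $n$ pairs $\{2i-1,2i\}$. ∎

*Proof of (2).* Regard $[L]^{d-1}$ as a graph, in which two points are adjacent when they differ by a standard basis vector. Put $\lambda(y)=(d-1)L-\sum_iy_i$. For $Y\subseteq[L]^{d-1}$, define

$$\widehat Y=\{(y,\lambda(y)),\ (y,\lambda(y)+1):y\in Y\}\subseteq[n]^d .$$

**Claim 1.** *The set $\widehat Y$ is convex, and its components are the sets $\widehat C$, where $C$ is a graph component of $Y$.*

The coordinate sums on $\widehat Y$ take two consecutive values. Hence nothing lies strictly between two points of $\widehat Y$, and comparable points lie over equal or adjacent points of $Y$. Conversely, the two points over $y$ are comparable. If $y'$ is $y$ plus a basis vector, then $(y,\lambda(y))\le(y',\lambda(y')+1)$. This proves the claim.

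Next we define two interlocking combs in $[L]^2$:

$$\begin{aligned}
A&=\{(i,0):i\ge1\}\ \cup\ \{(i,j):i\equiv3\ (\mathrm{mod}\ 6),\ j\le L-2\}\ \cup\ \{(L,L-1)\},\\
B&=\{(i,L):i\le L-1\}\ \cup\ \{(i,j):i\equiv0\ (\mathrm{mod}\ 6),\ j\ge2\}.
\end{aligned}$$

Each is connected. No point of $A$ is equal or adjacent to a point of $B$, and both sets are adjacent to the corner $(L,L)$. Let $A',B',C'$ be the products of $A$, $B$, $\{(L,L)\}$ with $[L]^{d-3}$.

Between the teeth of the combs, place the pairs

$$\{(i,j,w),\ (i+1,j,w)\},\qquad i\equiv1\ (\mathrm{mod}\ 3),\quad 1\le i\le L-2,\quad 2\le j\le L-2,\quad w\in[L]^{d-3}.$$

There are $s$ pairs. In each, the point with first coordinate $2$ or $4$ modulo $6$ is adjacent to $A'$; call it an *$A$-point*. The other point is adjacent to $B'$; call it a *$B$-point*.

Changing $j$ or $w$ preserves the first coordinate. Consequently no $A$-point is adjacent to $B'$, no $B$-point is adjacent to $A'$, and an $A$-point is adjacent to a $B$-point only when they form a pair.

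For a set $T$ of these $2s$ points, let $Y_T=A'\cup B'\cup C'\cup T$ and $I_T=\widehat{Y_T}$. By Claim 1, $I_T$ is an interval. Also $I_{T\cup T'}=I_T\cup I_{T'}$.

**Claim 2.** *The intervals $I_T$ satisfy (2).*

Over $y\in[L]^{d-1}$, the vertex $u$ is present when $y_1\ge1$, the vertex $v$ when $y_2\ge1$, and the edge when $y_1=y_2=L$. So $I_T^\circ$ is the lift of $A'\cup B'\cup T$.

If $T$ contains a pair, this set is connected. It contains a point without $v$, on the bottom row of $A$, and a point without $u$, on the left column of $B$. The rank is then $0$.

If $T$ contains no pair, there are two components. The vertex $u$ is present throughout the one containing $A'$, and $v$ throughout the one containing $B'$. The rank is then $1$. Both conclusions follow from Lemma 3.5.

Claim 2 and Lemma 2.2 complete the proof. ∎

*Proof of Theorem 3.1 when $d\ge3$.* Put $n=N-4$, and take the largest $L$ allowed in Proposition 3.6(2). Then

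$$s=\left(\tfrac13-o(1)\right)\left(\frac N{d-1}\right)^{d-1}.$$

Add to $\mathcal E$ isolated vertices born at $(k,\dots,k)$ for $k\in[n]$. The resulting filtration is 1-critical, has $N$ simplices, and has grid $[n]^d$. This is also the grid of a minimal presentation of its $H_0$.

The new vertices add $n+1$ interval summands, so they change at most $n+1$ values of the GPD. Its size is at least $3^s-n-1$. ∎

**Remark 3.7.** The module in Proposition 3.6(2) is pulled back along the projection $[n]^d\to[n]^2$ from a module whose GPD has size at most $16^{n+1}$. Pullback along this projection therefore need not preserve the size of the GPD. The proof of the main theorem of [9] for $d>2$ uses a rank identity which would imply that it does. Their conclusion nevertheless holds, by Corollary 3.4 and Lemma 2.4.

The modules $H_0(\mathcal E)$ for different $L$ are rescalings of one another. By Theorem 2.1, they have no full GPD. Proposition 3.6(2) is thus a quantitative form of the obstruction found in [5].

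### 3.3 The spread-Euler characteristic

Intervals are also called spreads. A *spread resolution* of a finitely presentable $\mathbb R^2$-module $M$ is an exact sequence

$$0\to C_\ell\to\dots\to C_0\to M\to0$$

in which each $C_i$ is a finite sum of finitely presentable interval modules. It is required to remain exact under $\operatorname{Hom}(\mathbb F_I,-)$ for every such interval module. Spread resolutions exist [3, Theorem A]. The *spread-Euler characteristic* $\chi_M(J)$ is the alternating sum of the multiplicities of $\mathbb F_J$ in the $C_i$. It does not depend on the resolution.

Let $\Gamma$ be a labelled graph as in Section 3.1, with $k$ vertices and $r$ edges. For $p\ge0$ in $\mathbb R^2$, put

$$S(p)=\{e:p_1<e,\ p_2<n+1-e\},\qquad M_\Gamma(p)=H^0(\Gamma_{S(p)}).$$

We view these spaces as nested spaces of functions on the vertices, and set $M_\Gamma=0$ outside $0^\uparrow$. The upsets $U_T=\{p\ge0:S(p)\subseteq T\}$ are distinct, because $S(e-1,n-e)=\{e\}$.

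**Proposition 3.8.** *The module $M_\Gamma$ has a presentation with $k+r$ generators and $r$ relations, computable in polynomial time over the prime field. We have $\chi_{M_\Gamma}(U_T)=\partial c_\Gamma(T)$, and $\chi_{M_\Gamma}$ vanishes on all other intervals. In particular, a presentation with $2n$ generators and $n$ relations can have $\|\chi\|=2^n-n$.*

*Proof.* Take a free module with a coordinate $\phi(a)$ born at $0$ for each vertex $a$. For each edge $ab$ with label $e$, add coordinates $x_{ab}$ and $y_{ab}$, born at $(e,0)$ and $(0,n+1-e)$. Map this module to $(\mathbb F_{0^\uparrow})^r$ by

$$(\phi,x,y)\mapsto\bigl(\phi(a)-\phi(b)-x_{ab}-y_{ab}\bigr)_{ab}.$$

The kernel $Z$ is free, by the syzygy theorem in two variables, and has rank $k+r$. A basis can be computed in polynomial time (see [11]). Projection to $\phi$ maps $Z$ onto $M_\Gamma$. Its kernel is free, with one generator per edge, born at $(e,n+1-e)$. This gives the presentation.

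Now order the subsets of $E$ by reverse inclusion. The module $S\mapsto H^0(\Gamma_S)$ on this finite poset has a finite projective resolution. The indecomposable projective indexed by $T$ is the indicator module of $\{S:S\subseteq T\}$. Counting dimensions shows that its alternating multiplicity is $\partial c_\Gamma(T)$.

Pull this resolution back along $p\mapsto S(p)$, and extend by zero. We obtain a resolution of $M_\Gamma$ by sums of the modules $\mathbb F_{U_T}$. It remains to check that this is a spread resolution.

Let $Y$ be any term before pullback, including the resolved module, and let $\widetilde Y$ be its pullback. The structure maps of $Y$ are injective, and $Y(S\cup S')=Y(S)\cap Y(S')$ inside $Y(\emptyset)$. By injectivity, a morphism $\mathbb F_I\to\widetilde Y$ that vanishes at one point of $I$ vanishes everywhere. So $\operatorname{Hom}(\mathbb F_I,\widetilde Y)=0$ unless $I$ is an upset contained in $0^\uparrow$. In that case,

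$$\operatorname{Hom}(\mathbb F_I,\widetilde Y)=\bigcap_{p\in I}Y(S(p))=Y\Bigl(\bigcup_{p\in I}S(p)\Bigr),$$

naturally in $Y$. In both cases exactness is preserved. For the last assertion, take $\Gamma$ to be the $n$-cycle. ∎

## 4 Sharp Growth of the GPDs Induced by Finite Metric Spaces

Let $(X,\delta)$ be a finite metric space and $\gamma:X\to\mathbb R$. In the *sublevel-Rips bifiltration*, a simplex $\sigma\subseteq X$ is born at $(\max_\sigma\gamma,\ \operatorname{diam}\sigma)$.

**Theorem 4.1.** *Fix $m\ge1$. The maximum size of the $m$-th GPD of a sublevel-Rips bifiltration on at most $n$ points is $2^{\Theta(n\log n)}$.*

*Proof.* The grid has at most $n$ columns and $n^2$ rows. It has at most $(n^2+1)^n$ downsets, and hence at most $(n^2+1)^{2n}$ intervals. This is the upper bound.

For the lower bound, first take $m=1$. For $q\ge2$, let $X$ consist of the $4q+3$ points

$$a_0,\dots,a_q,\qquad u_0,\dots,u_q,\qquad z_0,\dots,z_{2q}.$$

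Set $\gamma(z_i)=i$, and set $\gamma=0$ on the other points. For $1\le i\le2q$ and $k\in[q]$, put

$$h_i(k)=1+\frac{(2q-i)q+k}{2q^2+1}\in[1,2).$$

We prescribe the following distances, for $1\le t,k\le q$:

* Every $a$-point is at distance $1$ from every $u$-point.
* The point $z_0$ is at distance $1$ from $a_0,a_q,u_0,u_q$.
* The point $z_{2t-1}$ is at distance $1$ from $a_{t-1},a_t,u_0$, and $\delta(z_{2t-1},u_k)=h_{2t-1}(k)$.
* The point $z_{2t}$ is at distance $1$ from $a_{t-1},a_t,u_q$, and $\delta(z_{2t},u_{q-k})=h_{2t}(k)$.

All remaining pairs of distinct points are at distance $2$. Every nonzero distance lies in $[1,2]$, so $\delta$ is a metric.

At parameters in $[0,\infty)\times[1,2)$, the complex is the complete bipartite graph on the $a$-points and $u$-points, with one cone for each $z_i$ present. The base of each cone is a connected complete bipartite subgraph. Thus $H_1$ is the cycle space $V$ of the graph modulo the cycle spaces of these bases. A basis of $V$ is given by the 4-cycles

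$$\omega_{tj}=(a_{t-1}-a_t)\otimes(u_{j-1}-u_j),\qquad1\le t,j\le q.$$

The cone at $z_0$ kills $\sum_{t,j}\omega_{tj}$.

For $\mathbf k\in[q]^{2q}$, let $I_{\mathbf k}$ be the union, over $1\le i\le2q$, of the grid segments from $(0,1)$ to $(i,h_i(k_i))$. These corners are grid points, since $h_i(0)=h_{i+1}(q)$ for $i<2q$ and $h_{2q}(0)=1$. Each $I_{\mathbf k}$ is an interval, and $I_{\mathbf k\vee\mathbf k'}=I_{\mathbf k}\cup I_{\mathbf k'}$.

Consider the $i$-th corner. Points $z_{i'}$ with $i'>i$ are absent. A point $z_{i'}$ with $1\le i'<i$ is adjacent to only one $u$-point, because $h_{i'}(1)>h_i(q)$, so its cone kills nothing. The cone at $z_i$ kills the $\omega_{tj}$ with $j\le k_i$ if $i=2t-1$, and those with $j>q-k_i$ if $i=2t$.

The relation $\sum\omega_{tj}$ is independent of the killed basis vectors unless all of them are killed. Lemma 2.3 therefore gives

$$\operatorname{rk}(I_{\mathbf k})=q^2-1-\sum_{t=1}^q\min(q,\,k_{2t-1}+k_{2t})+\prod_{t=1}^q\mathbf 1(k_{2t-1}+k_{2t}\ge q).$$

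We evaluate the inversion at points with all $k_i<q$. By (M1), only the product contributes. For $k,k'<q$, the inversion of $\mathbf 1(k+k'\ge q)$ is $-1$ if $k+k'=q-1$, is $1$ if $k+k'=q-2$, and is zero otherwise. It is nonzero at $2q-1$ such pairs. By (M2) and Lemma 2.2, the GPD has size at least $(2q-1)^q$.

For $m>1$, add $m-1$ pairs of points with $\gamma=0$. Each new point is at distance $2$ from its partner and at distance $1$ from every other point. On the parameter region used above, this suspends the complex $m-1$ times. The same ranks then occur in degree $m$. Taking $q=\lfloor(n-2m-1)/4\rfloor$ completes the proof. ∎

**Remark 4.2.** The space $X$ embeds isometrically in $\mathbb R^{|X|}$ with the supremum metric. There, Čech and Rips complexes agree after rescaling. So the lower bound also holds for sublevel-Čech bifiltrations in that setting. The examples in [9] have smaller GPDs, but they lie in $\mathbb R^3$.

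## 5 Hardness of Computing the GPD

It was observed in [9] that evaluating the inversion formula term by term can take exponential time. The next theorem applies to every algorithm. Inputs have integer birth indices, and intervals are specified as subsets of the grid.

**Theorem 5.1.** *Fix a field and $m\ge0$, and consider 1-critical 2-parameter filtrations $\mathcal F$.*

1. *Given $\mathcal F$ and $I$, computing $\operatorname{dgm}_m(\mathcal F)(I)$ is #P-hard, and deciding whether it is nonzero is NP-hard.*
2. *Unless $\mathrm P=\mathrm{NP}$, no algorithm lists the nonzero values of $\operatorname{dgm}_m(\mathcal F)$ in time polynomial in the input length and $\|\operatorname{dgm}_m(\mathcal F)\|$.*

*For $m=0$, filtrations of graphs suffice. Both statements also hold for the spread-Euler characteristic of an $\mathbb R^2$-module given by a presentation.*

*Proof.* Let $\varphi$ be a 3-CNF formula in $n\ge4$ variables, and let $\#\varphi$ be its number of satisfying assignments. Computing $\#\varphi$ is #P-complete [16].

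Let $E$ be the set of the $2n$ literals. Append the clauses $x_i\vee\bar x_i$, and write all clauses as nonempty sets $C_1,\dots,C_k\subseteq E$. Define functions of $T\subseteq E$ by

$$\alpha_j=\mathbf 1(T\cap C_j\ne\emptyset),\qquad\beta_i=\mathbf 1(x_i,\bar x_i\in T),\qquad\tau=\prod_j\alpha_j,\qquad\nu=\prod_i(1-\beta_i).$$

Then $\tau\nu$ is the indicator of the sets of true literals of satisfying assignments.

Call a function *local* if it is a linear combination of functions that each depend on at most six literals. Write $f\equiv g$ if $f-g$ is local. By (M1), a local function satisfies

$$\partial f(S)=0\quad\text{whenever }|E\setminus S|>6.\tag{3}$$

**Claim.** *In polynomial time, one can construct a graph $\Gamma$ labelled by $E$ with $c_\Gamma\equiv-\tau\nu$.*

We use two kinds of links between a pair of vertices.

* An *OR-link* for $C\subseteq E$ consists of parallel edges labelled by the elements of $C$. It joins its ends when $T\cap C\ne\emptyset$.
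* An *AND-link* for $D\subseteq E$, where $|D|\le4$, is a path with new interior vertices and edges labelled by the elements of $D$. It joins its ends when $D\subseteq T$.

The number of components lying in the interior of an AND-link is a local function. Modulo $\equiv$, we may therefore count components as if each link were a single edge. We also use that a cycle with $s$ edges missing has $s+\mathbf 1(s=0)$ components. This includes cycles of length one or two.

*The graph $\Gamma_1$.* Start with a cycle of length $k+1$. Replace its first $k$ edges by OR-links for $C_1,\dots,C_k$. Replace its last edge by $n$ parallel AND-links, for the sets $\{x_i,\bar x_i\}$. Here $s=\sum_j(1-\alpha_j)+\nu$ and $\mathbf 1(s=0)=\tau(1-\nu)$. Hence

$$c_{\Gamma_1}\equiv\nu+\tau-\tau\nu.$$

*The graph $\Gamma_2$.* For each $2\le j\le k$, take a separate cycle of OR-links for the sets $C_{j'}\cup C_j$, $j'<j$. On this cycle, $s=\sum_{j'<j}(1-\alpha_{j'})(1-\alpha_j)$ is local, and

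$$\mathbf 1(s=0)=\alpha_j+(1-\alpha_j)\alpha_1\cdots\alpha_{j-1}.$$

Summing over $j$ telescopes:

$$c_{\Gamma_2}\equiv\sum_{j=2}^k(\alpha_1\cdots\alpha_{j-1}-\alpha_1\cdots\alpha_j)=\alpha_1-\tau\equiv-\tau.$$

*The graph $\Gamma_3$.* In the complete graph on $\{1,\dots,n\}$, replace each edge $ii'$ by an AND-link for $\{x_i,\bar x_i,x_{i'},\bar x_{i'}\}$. The vertices with $\beta_i=1$ lie in one component, if there are any. Each remaining original vertex lies in a component of its own. Hence

$$c_{\Gamma_3}\equiv\sum_i(1-\beta_i)+(1-\nu)\equiv-\nu.$$

The disjoint union $\Gamma=\Gamma_1\sqcup\Gamma_2\sqcup\Gamma_3$ proves the claim.

Since $|E|\ge8$, equation (3) and Lemma 3.3 give

$$\operatorname{dgm}_0(\mathcal F_\Gamma)(D_\emptyset)=\partial c_\Gamma(\emptyset)=-\sum_{T\subseteq E}(-1)^{|T|}(\tau\nu)(T)=(-1)^{n+1}\,\#\varphi .$$

This proves (1) for $m=0$.

If $\varphi$ is unsatisfiable, then $c_\Gamma$ is local. By (3), the entire GPD has size at most $(2n+1)^6$. Given an algorithm as in (2), run it for the polynomial time allowed for an output of that size. If it has not stopped, $\varphi$ is satisfiable. If it has stopped, its value at $D_\emptyset$ decides satisfiability. This proves (2) for $m=0$.

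Lemma 2.4 transfers both statements to every fixed $m$. For the spread-Euler characteristic, use $M_\Gamma$ and $U_\emptyset$ from Proposition 3.8 in place of $\mathcal F_\Gamma$ and $D_\emptyset$. ∎

## 6 Conclusion

Up to a constant in the exponent, the GPD on a grid can be as large as the set of all intervals of that grid. Its size is not the only computational obstacle: one value is hard to compute, and so is recognizing that a formula's diagram is small.

Three questions remain. First, for $d\ge3$ the filtrations attaining Theorem 3.1 have no full GPD. Among filtrations that do have one, our bounds are $2^{\Omega(N)}$ and $2^{O(N^{d-1})}$, and we have not closed this gap. Second, we have not determined the constant in the exponent, even for $d=2$. Third, it would be interesting to extend Theorem 4.1 to degree-Rips bifiltrations and to point sets in a fixed dimension.
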